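\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Covariant fields with sparse spectrum on anti-de Sitter spacetimes are free}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The covariant representations of the free fields with unique spin on the four-dimensional anti-de Sitter spacetime are known to be equivalent to unitary irreducible representations of positive energy. This equivalence is extended here to any Lorentz type and any spacetime dimension $d+1\ge4$, and a strong converse is proved for Wightman fields, without assuming a field equation. If, for each spin, the ground energies of the representations created from the vacuum have upper density smaller than $\frac12$, then the field is a generalized free field, provided that an explicit list of light and massless representations is avoided. The constant $\frac12$ is optimal. In four dimensions, a field of type $(s,0)\oplus(0,s)$ which creates a single irreducible representation is free, without any exception.
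\end{abstract}

\section{Introduction}

A relativistic quantum field involves two representations of the spacetime symmetry. Its components transform according to a covariant representation (CR), induced by a finite-dimensional representation of the Lorentz group. The states it creates transform according to unitary irreducible representations (UIR).

In special relativity the two descriptions agree for the free fields of given mass and spin \cite{Wig,Wei}. This agreement is also a criterion of freeness: by the Jost--Schroer theorem, a local field whose two-point function contains a single mass is free \cite{SW}. More generally, a field which transfers no spacelike momenta is a generalized free field \cite{GR}.

On the universal covering of the anti-de Sitter spacetime (CAdS), the first half of this picture is the main result of Cot\u aescu \cite{Cot}. Using ladder operators and computer algebra in four dimensions, he showed that the CRs of the free fields of types $(s,0)$ and $(0,s)$ are equivalent to discrete UIRs of positive energy.

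The converse is more delicate than in flat space. On CAdS the interacting fields are also expected to have discrete spectra, and even a field obeying a free equation may interact at the boundary. A Wightman framework was set up by Bros, Epstein and Moschella \cite{BEM}, but the closest results come from the conformal bootstrap, where a convergent boundary operator expansion is assumed. Lauria, Liendo, van Rees and Zhao \cite{LLRZ} showed that most conformal defects of a free scalar field are Gaussian. For a boundary, the possible interactions are tied to a shadow pair of operators with dimensions $E$ and $d-E$ \cite{BDLR}. Levine and Paulos \cite{LP1} found that a local scalar form factor with finitely many terms requires tuned dimensions or a shadow pair. In Ref.~\cite{LP2} they constructed complete sum rules for spectra with asymptotic spacing $2$, expressed as canonical products in the Casimir eigenvalue. Products of the same kind are used below. As far as we know, no theorem has been given which deduces freeness from an infinite spectrum, or which applies to fields of arbitrary spin.

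Our goal is to prove such a theorem. We show that a Wightman field of any Lorentz type on CAdS$_{d+1}$, $d\ge3$, is a generalized free field whenever, for each spin, its ground energies have upper density smaller than $\frac12$. In general we exclude the UIRs with $E\le d/2$ and the conformal massless ones. For scalars, and for the fields with unique spin of Ref.~\cite{Cot}, these UIRs are treated too. Thus the CR-UIR equivalence becomes a characterization of the free fields. Outside the excluded cases, a non-Gaussian field must create infinitely many UIRs, with upper density at least that of the Wick square.

The method is to build an entire function of the Casimir operator which vanishes on the spectrum. When the density is smaller than $\frac12$, this function preserves enough localization for an argument of the Reeh--Schlieder type, and so it annihilates the field itself. From this we deduce that the field transfers no spacelike Poincar\'e momenta.

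Section 2 defines the covariant fields, and section 3 collects what we need about the isometry group. The results are derived in section 4, and their limits are discussed in section 5. Three auxiliary lemmas are proved in the appendices.

\section{Covariant fields}

\subsection{Induced CRs}

Let $M$ be the CAdS spacetime of unit radius and dimension $d+1\ge4$, with signature $(-,+,\dots,+)$. If $G$ is the universal covering group of $SO_0(2,d)$, then $M=G/{\rm Spin}(1,d)$.

Let $\rho$ be a finite-dimensional representation of ${\rm Spin}(1,d)$ on $V$, possibly reducible. We normalize its generators $S_{ab}$ to obey the commutation rules of $X_a\partial_b-X_b\partial_a$, and put $c(\rho)=-\frac12S^{ab}S_{ab}$. The CR induced by $\rho$ is the natural action of $G$ on the sections of the associated bundle. In orthonormal frames, a Killing vector $k$ acts as \cite{ES}
\begin{equation}\label{kos}
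k^a\nabla_a+\tfrac12(\nabla_ak_b)S^{ab}.
\end{equation}

\subsection{Wightman fields}

We use the following assumptions, which extend to any $\rho$ those considered for scalars in Ref.~\cite{BEM}.
\begin{enumerate}
\item[W1.] A Hilbert space carries a continuous unitary representation $U$ of $G$. The global energy $H$ is non-negative, and the invariant vectors are the multiples of a unit vector $\Omega$.
\item[W2.] The field $\phi$ is a $V$-valued tempered operator distribution, covariant under the CR induced by $\rho$. Its polynomials generate from $\Omega$ a dense invariant domain. The adjoint of each component is a linear combination of components.
\item[W3.] At spacelike separation, two spinorial components anticommute, and all other pairs commute.
\end{enumerate}
Temperedness refers to the Schwartz space of the central chart introduced below. Subtracting constants, we assume $\langle\Omega,\phi\,\Omega\rangle=0$. The field is a \emph{generalized free field} if its truncated functions of order $n\ge3$ vanish.

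Let ${\cal K}$ be the closed span of the vectors $\phi(f)\Omega$. To $\Phi\in{\cal K}$ we associate the \emph{wave function} $f\mapsto\langle\phi(f)^*\Omega,\Phi\rangle$. This map is injective and intertwines $U$ with the CR. Therefore ${\cal K}$ is the part of the CR which the field actually uses, and the CR-UIR equivalence is the statement that ${\cal K}$ is irreducible.

\section{Anti-de Sitter isometry group}

\subsection{CAdS spacetime}

The manifold $M$ covers the hyperboloid $(w^{-1})^2+(w^0)^2-\sum_{i=1}^d(w^i)^2=1$. The central chart $(t,\vec y)$ is given by
\[
w^{-1}+iw^0=\chi e^{it},\qquad w^i=y^i,\qquad \chi=\sqrt{1+\vec y^{\,2}}.
\]
The Poincar\'e chart $X=(x,z)$, $z>0$, is given by $w^{-1}+w^d=1/z$ and $w^\mu=x^\mu/z$, where $\mu=0,\dots,d-1$. It contains the slice $t=0$, and its metric is $(dx^\mu dx_\mu+dz^2)/z^2$. In the frame $z\partial_a$ the generators (\ref{kos}) are
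\begin{equation}\label{gen}
\begin{aligned}
P_\mu&=\partial_\mu, & M_{\mu\nu}&=x_\mu\partial_\nu-x_\nu\partial_\mu+S_{\mu\nu},\\
D&=X^a\partial_a, & K_\mu&=2x_\mu D-X^2\partial_\mu+2X^aS_{\mu a},
\end{aligned}
\end{equation}
where $X^2=x^\mu x_\mu+z^2$. The first Casimir operator is
\[
{\cal C}=D(D-d)-K^\mu P_\mu-\tfrac12M^{\mu\nu}M_{\mu\nu}=\nabla^2+c(\rho).
\]

We put $z=e^r$ and $\psi=z^{-d/2}\phi$, and denote by $\tilde\psi(r,p)$ the Fourier transform in $x$. Then ${\cal C}$ acts on $\tilde\psi$ as
\begin{equation}\label{L}
L_p=\partial_r^2+W,\qquad W=-p^2e^{2r}-2ie^rp^\mu S_{\mu z}+c_M-\tfrac{d^2}4,
\end{equation}
with $c_M=-\frac12S^{\mu\nu}S_{\mu\nu}$. Every element of the centre ${\cal Z}$ of the enveloping algebra commutes with $P_\mu$ and $D$. Hence it acts as a polynomial in $\partial_r$ and $e^rp_\mu$ with constant matrix coefficients.

Let ${\cal S}$ be the space of smooth functions of $(r,x)$ whose derivatives decay faster than any power of $e^{|r|}+|x|$. Extended by zero, these are Schwartz functions on $M$. Let ${\cal D}$ be the domain generated from $\Omega$ by the fields smeared in ${\cal S}$. We use three standard facts (cf.\ \cite{BEM,SW}).
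\begin{enumerate}
\item[F1.] The translations in $x$ satisfy the Minkowski spectrum condition, because the Poincar\'e energy is a limit of positive multiples of conjugates of $H$.
\item[F2.] Every vector invariant under these translations is a multiple of $\Omega$. This is the Mautner phenomenon for the simple group $G$ \cite{Moo}.
\item[F3.] The distributions $\langle\Psi,\phi\cdots\phi\,\Omega\rangle$ and the truncated functions are boundary values of functions holomorphic in the global times, since $H\ge0$. If they vanish in the Poincar\'e chart, they vanish everywhere. In particular, ${\cal D}$ is dense.
\end{enumerate}

\subsection{UIRs of positive energy}

A UIR of positive energy, $(E,\lambda)$, is generated by ground states annihilated by the lowering operators $A_i$. These have energy $E$ and form the representation of ${\rm Spin}(d)$ with highest weight $\lambda=(\lambda_1,\dots,\lambda_k)$, $k=[d/2]$. For the non-trivial UIRs the unitarity bounds are \cite{EHW}
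\begin{equation}\label{unit}
E\ge\tfrac d2-1\ \ (\lambda=0),\quad E\ge\tfrac{d-1}2\ \ (\lambda_1=\tfrac12),\quad E\ge\lambda_1+d-1-k_\lambda\ \ (\lambda_1\ge1),
\end{equation}
where $k_\lambda$ is the number of $j$ with $|\lambda_j|=\lambda_1$. Strictly above these bounds, the generalized Verma module is irreducible and unitarizable. The first two boundary cases are the singletons, in which $P^\mu P_\mu=0$.

The infinitesimal character of $(E,\lambda)$ is $(\nu,b_1,\dots,b_k)$, up to signs and permutations, where
\[
\nu=E-\tfrac d2,\qquad b_j=\lambda_j+\tfrac d2-j.
\]
The eigenvalue of ${\cal C}$ is $c_1=\nu^2-\frac{d^2}4+c(\lambda)$, where $c(\lambda)=\sum_j\lambda_j(\lambda_j+d-2j)$. By the Harish-Chandra isomorphism, for each real $u$ there is $Z(u)\in{\cal Z}$ with the eigenvalue
\begin{equation}\label{Zu}
(\nu^2-u^2)\prod_j(b_j^2-u^2).
\end{equation}
A \emph{tower} is the family of UIRs with a given $\lambda$. For even $d$, the two weights differing by the sign of $\lambda_k$ are put in the same tower.

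\section{Covariant fields on CAdS spacetimes}

\subsection{Ground states of the CRs}

We first extend the equivalence of Ref.~\cite{Cot} to all $d$ and $\rho$. Part (i) below is a form of Frobenius reciprocity, familiar in higher-spin theory \cite{IS}. Part (ii) supplies the boundary behaviour needed later.

\begin{proposition}\label{ground}
(i) For each $E$, the ground states of energy $E$ of the CR induced by $\rho$ form a ${\rm Spin}(d)$-module isomorphic to $V$. If $E$ lies strictly above the bound (\ref{unit}), each irreducible submodule of type $\lambda$ generates the module of the UIR $(E,\lambda)$.

(ii) A rotation-invariant space of such ground states corresponds to an $S_{\mu\nu}$-invariant subspace $V_0\subset V$. All the functions it generates have the form $z^Eu(z,x)$, where $u$ is smooth up to $z=0$ and $u(0,x)\in V_0$. For $z\le1$, the derivatives of $u$ are polynomially bounded in $x$. For scalar fields, $u$ is even in $z$.
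\end{proposition}

\begin{proof}
In the central chart, the orbital parts of $H$ and $A_i$ are proportional to $\partial_t$ and $e^{it}(\chi\partial_i+iy^i\chi^{-1}\partial_t)$. These span the complex tangent space at every point. Since $[H,A_i]=-A_i$ and $[A_i,A_j]=0$, the equations $A_i\varphi=0$, $H\varphi=E\varphi$ define a flat connection. As $M$ is simply connected, the solutions are smooth and are freely determined by their values at the origin, where the rotations act through $\rho$. The module generated by a submodule of type $\lambda$ is a non-zero quotient of the generalized Verma module. This proves (i).

The operators $H$, $A_i$ and the rotations span the stabilizer of the complex boundary point $x=(i,\vec0)$. In the shifted variable $\hat X=(x^0-i,\vec x,z)$, the ground state equations therefore become $K_\mu\varphi=0$, $D\varphi=-E\varphi$. The inversion, combined with the reflection of $x^1$, turns them into $P_\mu\varphi=0$, $D\varphi=E\varphi$, whose solutions are $z^Ev$. Hence the ground states are
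\begin{equation}\label{gs}
\varphi_v=\Big(\frac z{\hat X^2}\Big)^{E}\rho\Big(\frac{\hat X\,e_1}{\sqrt{\hat X^2}}\Big)v,\qquad v\in V,
\end{equation}
where the Clifford product defines an element of ${\rm Spin}(d+1,\mathbb C)$. For real $X$, the number $\hat X^2=1+z^2+\vec x^{\,2}-(x^0)^2+2ix^0$ is never negative and has modulus at least $1$.

Let $V_0$ be the set of the $v$ belonging to the given space. At $z=0$ the Clifford product lies in the complex spin group of the boundary, so it preserves $V_0$. Finally, the generators (\ref{gen}) contain $\partial_z$ and $S_{\mu z}$ only through $z\partial_z$ and $zS_{\mu z}$. This proves (ii).
\end{proof}

In particular, the multiplicity of $(E,\lambda)$ in ${\cal K}$ is at most that of $\lambda$ in $V$, and only finitely many towers occur.

\subsection{Sparse spectra}

We say that $\phi$ has a \emph{sparse spectrum} if ${\cal K}$ is a direct sum of UIRs and, in each tower, the number $N(R)$ of distinct ground energies not exceeding $R$ satisfies
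\begin{equation}\label{sparse}
\limsup_{R\to\infty}\frac{N(R)}R<\frac12.
\end{equation}
Assume this, and let $\delta<\frac12$ be the largest of these upper densities. We fix
\[
\pi\delta<\tau<\frac\pi2,\qquad 1<\alpha<\frac\pi{2\tau},\qquad\alpha'=\frac\alpha{\alpha-1}.
\]
An entire function is \emph{admissible} if $|F(c)|\le C\exp(\tau_0\sqrt{|c|})$ for some $\tau_0<\tau$.

Let $c_j$ be the values of $c_1$ occurring in the tower $\lambda$. Adding a sequence of density zero, we may suppose that they are infinitely many. The product
\[
F_\lambda(c)=\prod_j(1-c/c_j),
\]
with a factor $c$ if some $c_j=0$, is admissible. Indeed, the number of $c_j\le y^2$ is at most $(\delta+\epsilon)y+O(1)$. Summation by parts then gives $\log|F_\lambda(c)|\le\pi(\delta+\epsilon)\sqrt{|c|}+O(\log|c|)$ for large $|c|$.

\medskip\noindent\textbf{Symbols.} For $0<\tau'\le\tau$, let ${\cal T}_{\tau'}$ be the space of $V^*$-valued functions $f(r,p)$, holomorphic for $|\Im r|<\tau'$ and $p\in\mathbb C^d$, such that
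\begin{equation}\label{symb}
|f(r,p)|\le C\exp\big(-a\,e^{\alpha|\Re r|}+b|p|^{\alpha'}\big)
\end{equation}
for some $C,a,b>0$. We call these functions \emph{symbols}.

Since $\alpha\tau<\pi/2$, the space ${\cal T}_\tau$ contains $e^{ikr}\exp(-\cosh\alpha r)\,v^*$ for all real $k$ and $v^*\in V^*$. Hence it separates the tempered distributions in $r$, that is, the functionals continuous in some norm
\[
\|g\|_N=\sum_{j\le N}\|e^{N|r|}\partial_r^jg\|_{L^2}.
\]
This is where the bound $\frac12$ is needed. The same threshold appears in Fuchs's theorem on the completeness of the functions $z^{a_n}e^{-z}$ \cite{Fuc}.

A superscript $t$ denotes the transposed operator. The next two lemmas are proved in the appendices.

\begin{lemma}\label{calc}
Let $f\in{\cal T}_\tau$. For admissible $F$, the Taylor series of $F(L_p^t)f$ converges in some ${\cal T}_{\tau'}$, with a uniform bound (\ref{symb}). For real $\sigma$, the solution $\cosh(\sigma\sqrt{L_p^t})f$ of the wave equation $\partial_\sigma^2u=L_p^tu$ with data $(f,0)$ belongs to ${\cal T}_\tau$. The two operations commute.
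\end{lemma}

\begin{lemma}\label{RS}
Let $B$ be a polynomial in the fields, with test functions in ${\cal S}$ whose seminorms outside $|x|\le R$ are $O(\exp(-cR^\gamma))$ for some $c>0$ and $\gamma>1$. If $B\Omega=0$, then $B=0$.
\end{lemma}

\noindent\textbf{Matrix elements.} Let $\Gamma$ be the group generated by $D$ and $M_{\mu\nu}$. For $\Psi,\Psi'\in{\cal D}$ and $a\in C_c^\infty(\Gamma)$ we set
\[
h(r,p)=\int_\Gamma a(g)\,\langle U(g)\Psi,\tilde\psi(r,p)U(g)\Psi'\rangle\,dg.
\]
The group $\Gamma$ is transitive on the spacelike momenta. By covariance, $h$ is therefore a smooth function of spacelike $p$, with values in the tempered distributions in $r$.

We put $p_0=(0,1,0,\dots,0)$ and write $h=h(\cdot,p_0)$, $L=L_{p_0}$, and $\langle h,f\rangle=\int f(r,p_0)\cdot h(r)\,dr$. If $h=0$ for all choices of $\Psi,\Psi',a$, then $\tilde\psi$ vanishes at all spacelike momenta.

Equip $V$ with a scalar product invariant under the compact form ${\rm Spin}(d+1)$. Then $W(r,p_0)$ is Hermitian and bounded above. Thus $L$ and $L^t$ are self-adjoint on $L^2(dr)$, with spectra bounded above by some $c_*>0$.

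From now on the wave functions $v$ include the factor $z^{-d/2}$. A symbol $f$ is \emph{null} for a summand of ${\cal K}$ if $\int f(r,p)\cdot\tilde v(r,p)\,dr=0$, as a distribution in $p$, for the wave functions of all its ground states and descendants.

\begin{lemma}\label{null}
If a symbol $f$ is null for every summand of ${\cal K}$, then $\langle h,f\rangle=0$.
\end{lemma}

\begin{proof}
Choose an even integer $\beta>\alpha'$ and put $\varepsilon(p)=\exp(-\sum_\mu p_\mu^\beta)$. For $x_0\in\mathbb R^d$, let $B$ be the field $\tilde\psi$ smeared with $f(r,p)\varepsilon(p)e^{ipx_0}$. Shifting the contour in $p$ shows that the corresponding test function satisfies the hypothesis of Lemma \ref{RS}, with $\gamma=\beta/(\beta-1)$.

The vector $B^*\Omega$ lies in ${\cal K}$ and is orthogonal to a dense subspace of it. Hence $B^*\Omega=0$ and $B=0$. Since $x_0$ is arbitrary, the distribution $\varepsilon(p)\int f(r,p)\cdot h(r,p)\,dr$ vanishes. It is smooth near $p_0$, and $\varepsilon(p_0)\ne0$.
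\end{proof}

Consider the finite sums $Y=\sum F_j({\cal C})Z_j$, with $F_j$ admissible and $Z_j\in{\cal Z}$. Each acts as a number on each summand of ${\cal K}$. If $f\in{\cal T}_\tau$, then $Y^tf$ is a symbol. It is null for every summand on which $Y$ vanishes, and for every summand for which $f$ is null.

\begin{lemma}\label{red}
The distribution $h$ is a finite sum $\sum_\xi h_\xi$, where $\xi$ runs over infinitesimal characters occurring in ${\cal K}$. Each $h_\xi$ is tempered and satisfies $Zh_\xi=\xi(Z)h_\xi$ for all $Z\in{\cal Z}$. Moreover, $\langle h_\xi,f\rangle=0$ whenever $f\in{\cal T}_\tau$ is null for all the summands with character $\xi$.
\end{lemma}

\begin{proof}
\emph{Step 1: separating the towers.} For two towers $\lambda\ne\lambda'$, choose $u$ among the $|b_j(\lambda')|$ but not among the $|b_j(\lambda)|$. Let $Z_\lambda$ be the product of the corresponding elements $Z(u)$ over all the other towers $\lambda'$. By (\ref{Zu}), $Z_\lambda$ vanishes on those towers. On the tower $\lambda$ it equals $q_\lambda({\cal C})$, for a non-zero polynomial $q_\lambda$.

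Put $q=\prod q_\lambda$. The element $q({\cal C})-\sum_\lambda(q/q_\lambda)({\cal C})Z_\lambda$ vanishes on ${\cal K}$, so Lemma \ref{null} gives
\begin{equation}\label{part}
q(L)h=\sum_\lambda(q/q_\lambda)(L)\,Z_\lambda h.
\end{equation}

\emph{Step 2: removing the large zeros.} The element $F_\lambda({\cal C})Z_\lambda$ also vanishes on ${\cal K}$. Take $g\in{\cal T}_\tau$ and put $f=F_\lambda(L^t)g$. Lemmas \ref{calc} and \ref{null} give
\begin{equation}\label{wave}
\langle Z_\lambda h,\cosh(\sigma\sqrt{L^t})f\rangle=0,\qquad\sigma\in\mathbb R.
\end{equation}

Let $Z_\lambda h$ be continuous in the norm $\|\cdot\|_N$. The propagator has unit speed and $L^2$ norm at most $e^{\sqrt{c_*}|\sigma|}$. Cutting $f$ into pieces of unit length, we obtain
\[
\|e^{N'|r|}\cosh(\sigma\sqrt{L^t})f\|_{L^2}\le C_f\,e^{(N'+\sqrt{c_*})|\sigma|}
\]
for every $N'$. The same holds for $(L^t)^jf$. Since $\partial_r^2=L^t-W^t$, and $W$ and its derivatives are $O(e^{2|r|})$, it follows that
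\[
\|\cosh(\sigma\sqrt{L^t})f\|_N\le C_f\,e^{K|\sigma|},
\]
with a constant $K\ge\sqrt{c_*}$ independent of $f$.

Write $F_\lambda=P_\lambda/w$, where the polynomial $P_\lambda$ collects the factors with $c_j\le(K+2)^2$. The function $w(-k^2)=\prod(1+k^2/c_j)^{-1}$ is holomorphic and $O((1+|k|^2)^{-1})$ in the strip $|\Im k|\le K+1$. Therefore
\[
w(c)=\int\hat w(\sigma)\cosh(\sigma\sqrt c)\,d\sigma\quad(c\le c_*),\qquad\hat w(\sigma)=O(e^{-(K+1)|\sigma|}).
\]
We may thus integrate (\ref{wave}) against $\hat w$; this is the finite-propagation calculus of Ref.~\cite{CGT}. The series defining $f$ converges in $L^2$, so the spectral theorem gives $w(L^t)f=P_\lambda(L^t)g$. Hence $P_\lambda(L)Z_\lambda h=0$. With (\ref{part}) we obtain
\[
Q(L)h=0,\qquad Q=q\prod_\lambda P_\lambda.
\]

\emph{Step 3: keeping finitely many summands.} Remove from $F_\lambda$ its factors vanishing at roots of $Q$. Multiply the result by an interpolating polynomial, so as to obtain an admissible $G_\lambda$ with $G_\lambda-1$ divisible by $Qq_\lambda$. Define
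\[
Y=1+Q({\cal C})\sum_\lambda\Big(\frac{G_\lambda-1}{Qq_\lambda}\Big)({\cal C})\,Z_\lambda.
\]
On the tower $\lambda$ this equals $G_\lambda({\cal C})$. So $Y$ vanishes on ${\cal K}$, except on the finitely many summands with $Q(c_1)=0$. On the other hand, $Q(L)h=0$ gives $\langle h,Y^tZ^tf\rangle=\langle Zh,f\rangle$ for $Z\in{\cal Z}$ and $f\in{\cal T}_\tau$. By Lemma \ref{null}, $\langle Zh,f\rangle=0$ whenever $Z^tf$ is null for these finitely many summands.

Let $\xi$ run over their characters, and choose $\Pi_\xi\in{\cal Z}$ with $\xi'(\Pi_\xi)=\delta_{\xi\xi'}$. Put $h_\xi=\Pi_\xi h$. The three assertions follow by applying the last statement to $1-\sum\Pi_\xi$, to $(Z-\xi(Z))\Pi_\xi$, and to $\Pi_\xi$.
\end{proof}

\subsection{Spacelike momenta}

Fix $\xi$ and put $c=\xi({\cal C})$. Then $h_\xi$ is a smooth solution of $(L-c)h_\xi=0$. Being tempered, it is exponentially bounded, by the interior estimates for this equation.

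\medskip\noindent\textbf{The end $r\to+\infty$.} For any $K$, the function $y=|h_\xi|^2$ satisfies $y''\ge K^2y$ for large $r$, by (\ref{L}). If $y'+Ky$ were positive at one such point, it would grow at least as $e^{Kr}$. This is impossible for large $K$. Thus $h_\xi$ decays faster than any exponential at $+\infty$.

\medskip\noindent\textbf{The end $r\to-\infty$.} At $p=0$, the equation $(L_p^t-c)u=0$ has constant coefficients, and its exponents $\mu$ are real or imaginary. To each of its solutions $e^{\mu r}u_0$, or $ru_0$ when $\mu=0$, the Frobenius method associates a solution
\[
u(r,p)=e^{\mu r}\sum_{n\ge0}e^{nr}u_n(r,p).
\]
Here $u_n$ is a polynomial of bounded degree in $r$, homogeneous of degree $n$ in $p$. The recursion bounds its coefficients by $C^n|p|^n/n!$. So $u$ is entire, and is bounded by $C(1+|r|)^j|e^{\mu r}|\exp(Ce^{\Re r}|p|)$.

Let $\theta$ be the function with $\theta'\propto\exp(-\cosh\alpha r)$, $\theta(-\infty)=1$ and $\theta(+\infty)=0$. By Young's inequality, $f=\theta''u+2\theta'u'$ belongs to ${\cal T}_\tau$. For any tempered solution $v$ of $(L_p-c)v=0$, one integration by parts gives
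\[
\int f\cdot v\,dr={\cal W}(u,v):=u\cdot v'-u'\cdot v,
\]
and this Wronskian does not depend on $r$. Lemma \ref{red} therefore yields the boundary condition:
\begin{equation}\label{bc}
{\cal W}(u,\tilde v)=0\ \text{ for all wave functions $v$ with character $\xi$}\ \Longrightarrow\ {\cal W}(u,h_\xi)=0.
\end{equation}
The left-hand side can be evaluated at $r\to-\infty$, where Proposition \ref{ground} gives $v=e^{\nu r}(v_0(x)+O(e^r))$, and the same expansion may be differentiated in $r$.

We now show that $h_\xi=0$ under either of the following conditions.
\begin{enumerate}
\item[(A)] Every UIR in ${\cal K}$ has $E>d/2$. For odd $d$, none of them is a conformal massless UIR, i.e.\ has $\lambda=(s,\dots,s)$ with $s\ge1$ and $E=s+\frac{d-1}2$.
\item[(B)] The field is a multiplet of scalars, or $d=3$ and $\rho$ is a sum of copies of $\rho_s=(s,0)\oplus(0,s)$ with $s>0$. The space ${\cal K}$ contains no shadow pair of energies $E\ne d-E$. If $s>0$, the massless states $(s+1,s)$ of ${\cal K}$ are all created by the $(s,0)$ components alone, and also by the $(0,s)$ components alone.
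\end{enumerate}

\medskip\noindent\textbf{Case (A).} All the $\nu$ are positive, so (\ref{bc}) applies to every $u$ with $\Re\mu\ge0$. The Wronskian is a non-degenerate pairing. By a count of dimensions, the annihilator of these $u$ is spanned by the solutions with exponents $\mu>0$. Hence $h_\xi\in L^2(dr)$.

Suppose that $h_\xi$ has a non-zero component in an irreducible subspace of $V$, with highest weight $l$. Then some summand $(E,\lambda)$ with character $\xi$ has $\lambda$ contained in $l$. Otherwise Proposition \ref{ground} would make all the symbols dual to that subspace null for these summands, and the component would vanish.

The generators (\ref{gen}) with Euclidean $x$ describe the bundle of type $l$ over the hyperbolic space $H^{d+1}$. At $p_0$, the centre acts there by the same operators in $r$. Choose a smooth family of rotations $R_k$ taking $p_0$ to $k/|k|$, and a bump function $a(k)$ near $p_0$. The component $l$ of
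\[
z^{d/2}\int a(k)\,e^{ikx}\rho(R_k)\,h_\xi\big(\log(z|k|)\big)\,d^dk
\]
is a non-zero square-integrable section over $H^{d+1}$, with character $\xi$. Only finitely many UIRs of ${\rm Spin}(1,d+1)$ have a given character. So this group has a discrete series representation with character $\xi$ which contains the ${\rm Spin}(d+1)$-type $l$ or its dual.

We use the following facts about the discrete series \cite[Theorems 9.20, 12.20, 12.21]{Kna}. They exist only for $d=2n-1$. Their characters are $a_1>\dots>a_n>0$, all integers or all half-odd integers. Their types satisfy
\[
|l_j|\ge a_j+\tfrac12-(n-j).
\]
The branching rule $\lambda_j\ge|l_{j+1}|$ now gives $b_j\ge a_{j+1}+1$, and $\lambda_{n-1}\ge1$. Since $\{\nu,b_1,\dots,b_{n-1}\}=\{a_1,\dots,a_n\}$, it follows that $b_j=a_j$ and $\nu=a_n$.

The bound (\ref{unit}) reads $\nu\ge b_{k_\lambda}-1$. This forces $k_\lambda=n-1$, with equality. So $(E,\lambda)$ is a conformal massless UIR, contrary to (A). Hence $h_\xi=0$.

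\medskip\noindent\textbf{Case (B).} There is a single tower. As shadow pairs are absent, $\xi$ corresponds to a single value of $\nu$.

The singletons do not occur in ${\cal K}$. Indeed, their ground states (\ref{gs}) would satisfy $\partial^\mu\partial_\mu\varphi_v=0$. But at $x=(i,\vec0)$ one finds $\partial^\mu\partial_\mu\varphi_v=-d(d-2)z^{-2}\varphi_v$ for the scalar, and $-9z^{-2}\varphi_v$ for the spinor with $d=3$. Thus $\nu>-1$ for scalars, $\nu>-\frac12$ for $s=\frac12$, and $\nu\ge s-\frac12$ for $s\ge1$.

For $u$ with exponent $\nu$, the Wronskian with a wave function is $O(e^{(2\nu+1)r})$. For scalars it is $O(e^{(2\nu+2)r})$, by evenness in $z$. In both cases it vanishes. By (\ref{bc}) and a count of dimensions, $h_\xi$ is the Frobenius solution with a leading term $e^{\nu r}h_0$.

For scalars this is a multiple of the Bessel function $I_\nu(e^r)$, which is not tempered. So $h_\xi=0$.

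For $s>0$, the component on which $-iS_{1z}=\kappa$, with $-s\le\kappa\le s$, obeys $h''=(\nu^2+e^{2r}-2\kappa e^r)h$. It is therefore proportional to
\[
e^{\nu r}e^{-e^r}\,{}_1F_1\big(\nu+\tfrac12-\kappa;\,2\nu+1;\,2e^r\big).
\]
This is tempered only if $\kappa-\nu-\frac12$ is a non-negative integer. In the allowed range, this means $\kappa=s$ and $\nu=s-\frac12$, which is the massless case.

In that case, write $V=V^+\oplus V^-$ for the two chiralities, labelled so that $-iS_{1z}=\pm S_{02}$ on $V^\pm$. We have found that $S_{02}h_0^\pm=\pm s\,h_0^\pm$. Let $V_0$ be the subspace corresponding to the massless ground states of ${\cal K}$. By (B), it projects injectively into $V^+$ and into $V^-$.

Apply (\ref{bc}) to the solutions with leading term $e^{-\nu r}u_0$, or $ru_0$ if $\nu=0$, where $u_0$ annihilates $V_0$. This gives $h_0\in V_0$. The vector $(S_{02}-s)h_0$ then lies in $V_0$ and has no component in $V^+$, so it is zero. Thus $2s\,h_0^-=0$. By injectivity $h_0=0$, and $h_\xi=0$ again.

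\subsection{CR-UIR equivalence and free fields}

We have shown that, under (A) or (B), a field with sparse spectrum satisfies $\tilde\psi(r,p)=0$ for spacelike $p$. It remains to use the following version of the theorem of Greenberg and Robinson \cite{GR}, proved for our multiplets in Appendix B.

\begin{lemma}\label{GRl}
If $\tilde\psi$ vanishes at spacelike momenta, then $\phi$ is a generalized free field.
\end{lemma}

This completes the proof of our principal result.

\begin{theorem}
Let $\phi$ be a field of any Lorentz type on CAdS$_{d+1}$, $d\ge3$, satisfying W1--W3. If its spectrum is sparse and (A) or (B) holds, then $\phi$ is a generalized free field, acting on the Fock space over ${\cal K}$.
\end{theorem}

The constant in (\ref{sparse}) is optimal in every dimension. Take a free scalar field with $E>d/2$. Its Wick square satisfies W1--W3 on the space it generates \cite{BEM}. It creates the UIRs $(2E+2n,0)$, $n=0,1,\dots$ \cite{DF}, which satisfy (A) and have density exactly $\frac12$. Its three-point function does not vanish.

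The converse of the result of Ref.~\cite{Cot} is a special case of the theorem.

\begin{corollary}
Let $\phi$ be a scalar field, or a field of type $\rho_s$ in four dimensions. If ${\cal K}$ is a single UIR, massive or massless, then $\phi$ is a free field on the Fock space over this UIR, and
\[
\nabla^2\phi=\big(c_1-c(\rho)\big)\phi.
\]
The same holds for any $\rho$ and $d\ge3$ if the UIR satisfies (A).
\end{corollary}

\begin{proof}
For $s>0$, neither chirality annihilates $\Omega$. Otherwise it would vanish by Lemma \ref{RS}, together with its adjoint, and ${\cal K}$ would be zero. Each chirality therefore creates all of ${\cal K}$, and (B) holds. The field $({\cal C}-c_1)\phi$ annihilates $\Omega$, so it vanishes by Lemma \ref{RS} and covariance.
\end{proof}

For $\rho_s$ the equation reads $\nabla^2\phi=[E(E-3)-s(s+1)]\phi$. It is now a consequence of locality and of the CR-UIR equivalence, and no Lagrangian is needed.

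\begin{corollary}
Suppose that $\phi$ is not a generalized free field, and that ${\cal K}$ is a direct sum of UIRs satisfying (A) or (B). Then some tower contains infinitely many ground energies, with upper density at least $\frac12$.
\end{corollary}

\section{Concluding remarks}

We have shown that the CR-UIR equivalence on CAdS spacetimes singles out the free fields, and that a non-Gaussian field violates it by a definite amount, attained by the Wick square. The proof uses no boundary operator expansion, field equation or energy bound.

The excluded UIRs are those for which interacting boundary conditions are expected. Shadow pairs underlie the long-range Ising model \cite{PRRZ} and the boundary conditions of Ref.~\cite{BDLR}. The Maxwell field can interact with boundary matter, and then creates two independent massless multiplets \cite{DGLW}. These models are not rigorous constructions in the sense of W1--W3, so we do not claim that the exclusions are proved to be necessary.

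A sparse spectrum contains only finitely many UIRs violating (A). If $P$ is a real polynomial vanishing at their Casimir values, the theorem applies to $P({\cal C})\phi$. Thus every field with sparse spectrum becomes a generalized free field after a differential operator of finite order is applied.

We have not treated the dimensions $d=1,2$, nor the exceptional UIRs for general $\rho$. The constant $\frac12$ is optimal for the class of all fields, but it might be improved for particular types, such as $\rho_s$ with $s>0$.

\appendix

\section{Entire functions of the Casimir operator}

\begin{proof}[Proof of Lemma \ref{calc}]
For complex $\sigma$ with $|\Im r|+|\Im\sigma|<\tau$, we solve $\partial_\sigma^2u=L_p^tu$ with data $(f,0)$ by iterating d'Alembert's formula along straight segments,
\[
u(\sigma,r)=\frac{f(r+\sigma)+f(r-\sigma)}2+\frac12\int_0^\sigma d\sigma'\int_{r-\sigma+\sigma'}^{r+\sigma-\sigma'}W^t(r')\,u(\sigma',r')\,dr'.
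\]
Only points of the segment $I=r+\sigma[-1,1]$ occur. If $\Lambda^2$ bounds $W$ on $I$, the $n$-th term of the iteration is at most $\max_I|f|\,(\Lambda|\sigma|)^{2n}/(2n)!$. So $u$ is holomorphic, and
\[
|u(\sigma,r,p)|\le\cosh(\Lambda|\sigma|)\max_I|f|.
\]
By (\ref{L}) we may take $\Lambda=C(1+e^{\Re r}|p|)$ for bounded $\sigma$. Young's inequality gives $e^{\Re r}|p|\le\epsilon\,e^{\alpha|\Re r|}+C_\epsilon|p|^{\alpha'}$. Thus $u$ satisfies a bound (\ref{symb}), uniformly for bounded $\sigma$. For real $\sigma$, this is the second assertion.

The Taylor coefficients of an admissible function satisfy $|F_n|\le C\tau_1^{2n}/(2n)!$ for some $\tau_1<\tau$, by Cauchy's inequality and Stirling's formula. Choose $\tau_2\in(\tau_1,\tau)$. Since $(L_p^t)^nf=\partial_\sigma^{2n}u|_{\sigma=0}$, we have
\[
|(L_p^t)^nf|\le(2n)!\,\tau_2^{-2n}\max_{|\sigma|=\tau_2}|u|\qquad(|\Im r|<\tau-\tau_2).
\]
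The series $\sum F_n(L_p^t)^nf$ therefore converges geometrically, with a bound (\ref{symb}). Each power of $L_p^t$ commutes with the propagator, by uniqueness for the Cauchy problem. The estimate for $u$ allows us to pass to the limit.
\end{proof}

\section{Two consequences of locality}

\begin{proof}[Proof of Lemma \ref{RS}]
The argument is modelled on the theorem of Borchers and Pohlmeyer on rapidly decreasing commutators \cite{BP}. The rotation by $2\pi$ separates the Bose and Fermi parts of $B$, so we may suppose that $B$ has definite statistics.

Let $A$ be a monomial with test functions compactly supported in the Poincar\'e chart, and let $\Psi\in{\cal D}$. By F1, the function $m(a)=\langle B^*\Psi,U(a)A\Omega\rangle$ of the translation $a$ is bounded and holomorphic in the forward tube.

Take $a=(a^0,R,0,\dots,0)$ with $|a^0|\le R/2$. Cut off the test functions of $B$ smoothly at $|x|=R/8$, and write $B=B_R+B_R'$. For large $R$, the operator $B_R$ commutes or anticommutes with the translate of $A$, since spacelike separation in $x$ implies spacelike separation in $M$. Moreover, $B_R\Omega=-B_R'\Omega$. So both terms of $m(a)$ contain $B_R'$, and temperedness gives $|m(a)|\le Ce^{-c'R^\gamma}$.

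The two-constants theorem in the variable $a^0$ now gives $|m(ikR,R,0,\dots)|\le Ce^{-c_kR^\gamma}$ for each $k>0$. The function $\zeta\mapsto m(ik\zeta,\zeta,0,\dots)$ is bounded and holomorphic in the sector $|\arg\zeta|<\arctan k$. Choose $k$ so that the opening exceeds $\pi/\gamma$. After a power map, we have a bounded holomorphic function in a half-plane which decays faster than any exponential along the axis of symmetry. By the Phragm\'en--Lindel\"of theorem it is zero. Letting $\zeta\to0$ gives $\langle\Psi,BA\Omega\rangle=0$, and hence $B=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{GRl}]
Smear two components in $r$ with compactly supported functions. This gives relatively local fields $A(x)$ and $B(x)$ on the Minkowski space $\mathbb R^d$. Let $[\ ,\ ]$ be the bracket prescribed by W3.

Fix a non-zero $P$ in the closed forward cone. Let $j$ be a Schwartz function selecting the total momenta in a small ball around $P$, and put
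\[
C(x)=\int j(a)\,\langle\Psi,[A(a+x),B(a)]\Omega\rangle\,da.
\]
In light-cone coordinates, $C$ is supported in $x^+x^-\ge x_\perp^2$. On the support of $\tilde C$, both $p$ and $P'-p$ are non-spacelike, for some $P'$ in the ball.

For an open set of null directions, $P'^+$ has a positive lower bound $2\epsilon$ on the ball. If $p^+$ lies in a compact subset of $(0,\epsilon)$, then
\[
p_\perp^2/p^+\le p^-\le P'^-.
\]
So this part of the support is compact. Convolve $C$ in $x^-$ with a Schwartz function whose Fourier transform is compactly supported in $0<p^+<\epsilon$. The result is an entire function.

At points with $x_\perp\ne0$, the support of $C$ requires $|x^-|\ge x_\perp^2/|x^+|$. Hence this entire function vanishes to infinite order at $x^+=0$, and so it is zero. Here we use $d\ge3$. Thus $\tilde C=0$ for $0<p^+<\epsilon$.

Now smear $C$ in $(x^+,x_\perp)$ with a test function supported in $x^+>0$, or in $x^+<0$. We obtain a tempered distribution in $x^-$, supported on a half-line, whose Fourier transform vanishes on an interval. It is therefore zero. So $C$ is supported in $x^+=0$ for an open set of null directions, that is, at the origin. Then $\tilde C$ is a polynomial vanishing on an open set, and $C=0$.

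Consequently $[A(f),B(g)]\Omega$ has zero momentum. By F2 it is a multiple of $\Omega$, and by Lemma \ref{RS} the bracket is a number. The truncated functions of order $n\ge3$ are therefore symmetric in the Poincar\'e chart, up to the Fermi signs.

Translate the last argument of such a function by $a$. It then has the form $\langle\Psi,U(a)\phi(f)\Omega\rangle$ and, by symmetry, also the form $\langle\phi(f)^*\Omega,U(-a)\Psi'\rangle$. Its Fourier transform is a measure supported in both the forward and the backward cone, hence at the origin. There is no atom there, by F2 and $\langle\Omega,\phi\,\Omega\rangle=0$. The truncated functions thus vanish in the Poincar\'e chart, and by F3 on all of $M$.
\end{proof}

\end{document}
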